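\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\PD{\mathrm{PD}}
\newcommand\SpinC{\mathrm{Spin}^c}
\newcommand\spinc{\mathfrak s}
\newcommand\rels{\underline{\mathfrak s}}
\newcommand\relt{\underline{\mathfrak t}}
\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\T{\mathbb T}
\newcommand\Ta{\T_\alpha}
\newcommand\Tb{\T_\beta}
\newcommand\alphas{\boldsymbol\alpha}
\newcommand\betas{\boldsymbol\beta}
\newcommand\HD{\mathcal H}
\newcommand\CFKinf{CFK^\infty}
\newcommand\rmax{\widetilde{\max}}

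\title{Abelian integrals and the invariance of knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ozsv\'ath and Szab\'o that the
filtered chain homotopy type of $\CFKinf$ is a knot invariant. The proof
works over $\Z$, for null-homologous knots in any closed, oriented
three-manifold, and in every $\SpinC$ structure. Its only Floer-theoretic
tool is the continuation map for a monotone pair of Lagrangians.
Holomorphic triangles are replaced by an explicit family of tori, and the
gluing theorem for stabilizations is replaced by the maximum principle
for the Abel--Jacobi map.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is to simplify the proof that the knot Floer complex, introduced
by Ozsv\'ath and Szab\'o~\cite{Knots} and independently by
Rasmussen~\cite{Rasmussen}, does not depend on the Heegaard diagram. We
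first recall the statement, and then explain which parts of the usual
argument can be discarded.

\subsection{The invariance theorem}

Let $K$ be an oriented, null-homologous knot in a closed, connected,
oriented three-manifold $Y$, with meridian $m$ and zero-surgery $Y_0(K)$.
Fix $\relt\in\SpinC(Y_0(K))$, and let $\spinc$ be the $\SpinC$ structure
on $Y$ which it determines. Let $\HD=(\Sigma,\alphas,\betas,w,z)$ be a
strongly $\spinc$-admissible, doubly-pointed Heegaard diagram for $(Y,K)$,
for example one coming from a marked diagram in the sense of~\cite{Knots}.
Each intersection point $\x$ of the tori $\Ta,\Tb\subset\Sym^g(\Sigma)$ has
a label $\rels(\x)\in\SpinC(Y_0(K))$. The complex $\CFKinf(Y,K,\relt)$ is
freely generated over $\Z$ by the triples $[\x,i,j]$ with
$\rels(\x)+(i-j)\PD[m]=\relt$. It is filtered by $(i,j)$, the variable $U$
lowers both $i$ and $j$ by one, and
$$\partial[\x,i,j]=\sum_{\y}\ \sum_{\phi\in\pi_2(\x,\y),\ \mu(\phi)=1}
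\#\widehat{\mathcal M}(\phi)\cdot[\y,i-n_w(\phi),j-n_z(\phi)].$$

\begin{theorem}[{\cite[Theorem~3.1]{Knots}}]
\label{thm:Main}
Up to $\Z[U]$-linear, filtered chain homotopy equivalence,
$\CFKinf(Y,K,\relt)$ is independent of the Heegaard diagram and of the
complex and almost-complex structures used to define it.
\end{theorem}

The signs in $\partial$ depend on a coherent orientation system, and there
are $2^{b_1(Y)}$ equivalence classes of these. We prove the theorem for
each of them; Section~\ref{sec:Proof} explains how the classes for
different diagrams are matched. The invariance of $\widehat{HFK}$ follows
by passing to the associated graded complex.

\subsection{The method}

The argument in~\cite{Knots} consists of adding a second basepoint to
Sections 5--10 of~\cite{HolDisk}. Besides continuation maps, those sections
contain three substantial ingredients, and we use none of them.

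The first is a neck-stretching and gluing theorem, needed for
stabilization. We show instead that, when the neck joining $\Sigma$ to a
torus $E$ is long, $\Sym^{g+1}(\Sigma\# E)$ contains a nearly holomorphic
copy of $\Sym^g(\Sigma)\times(E-\text{disk})$. The first factor here is the
whole closed manifold, including the divisors which pass through the
connected sum point. The maximum principle keeps the relevant strips
inside this product. Thus they are not glued from pieces: they are strips
in $\Sym^g(\Sigma)\times E$, for a slightly perturbed almost-complex
structure.

The second is the theory of holomorphic triangles, with its associativity
law and model calculations, needed for handleslides. We observe that the
tori before and after a handleslide are two level sets of one map, built
from the harmonic measures of a pair of pants. The level sets in between
give an isotopy.

The third is the construction of sequences of Heegaard moves which preserve
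admissibility, for diagrams and for triples. We correct areas by a single
area-preserving flow on $\Sigma$.

We take as known the Reidemeister--Singer theorem, the basic analysis of
pseudo-holomorphic strips, the formula for the Maslov index of a periodic
domain, Richberg's smoothing theorem, and classical facts about line
bundles on curves. Each is stated where it is used. We assume no invariance
result from Heegaard Floer theory.

Sections~\ref{sec:Top} and~\ref{sec:Floer} collect the background.
Sections~\ref{sec:Isotopies}, \ref{sec:Slides} and~\ref{sec:Stab} treat the
three Heegaard moves, and Section~\ref{sec:Proof} concludes the proof.

\subsection{Further remarks}

The closest earlier work is that of Perutz~\cite{Perutz}. The idea of
realizing a handleslide as an isotopy of Lagrangians is his. So is the use,
in this subject, of smoothed K\"ahler currents (after
Varouchas~\cite{Varouchas}) and of Moser's argument to compare them. His
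isotopy comes from a symplectic sum decomposition of the symmetric product,
and it requires a non-zero deformation of the cohomology class used here.
Our construction is different, and is made in the undeformed class. Perutz
also records a remark of Fintushel on the smooth topology of
$\Sym^2(\Sigma\# T^2)$, which is a topological precursor of
Lemma~\ref{lemma:Product}. Degenerating line bundles with a prescribed
degree on each component, as we do in that lemma, is a familiar device from
limit linear series~\cite{EH}.

The relation between admissibility and area forms goes back
to~\cite[Section~4]{HolDisk}; for its interpretation as monotonicity,
see Lekili~\cite{Lekili}. Our choice of signs is that of Abouzaid and
Manolescu~\cite{AM}. Their invariance proof, like Lipshitz's cylindrical
one~\cite{Lipshitz}, relies on neck-stretching and gluing for
stabilizations, and we know of no earlier proof of Theorem~\ref{thm:Main}
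which avoids this. The combinatorial proof in~\cite{MOST} applies to grid
diagrams in $S^3$, and does not compare them with other Heegaard diagrams.
We do not address naturality~\cite{JTZ,AM}, which is not part of
Theorem~\ref{thm:Main}.

\section{Topological preliminaries}
\label{sec:Top}

\subsection{Heegaard diagrams}

We regard a doubly-pointed diagram as coming from a self-indexing Morse
function on $Y$, for which $K$ is the closure of the two gradient lines
through $w$ and $z$. The relative Reidemeister--Singer theorem says that any
two diagrams for $(Y,K)$ are related, up to ambient isotopy, by isotopies of
the curves, handleslides, stabilizations and destabilizations, all performed
away from $w$ and $z$. See~\cite[Proposition~2.15]{Juhasz} and~\cite{JTZ}.

Given a complex structure $\mathfrak j$ on $\Sigma$, write
$X=\Sym^g(\Sigma)$ and $J_0=\Sym^g(\mathfrak j)$. Points of $X$ are divisors
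$D=x_1+\dots+x_g$. Let $V_p\subset X$ be the hypersurface of divisors
containing $p$, let $n_p$ denote intersection number with $V_p$, and put
$V=V_w\cup V_z$. We use the standard identifications
$\pi_1(X)=H_1(\Sigma)$ and $H_1(X-V)=H_1(\Sigma-\{w,z\})$.

In a handleslide, $\beta_1$ is replaced by a curve $\beta_1'$ which, together
with $\beta_1$ and $\beta_2$, bounds a pair of pants $P$. We write $\betas'$
for the new set of curves. Let $P^+,\nu_3,\dots,\nu_g$ be small, disjoint,
closed regular neighborhoods of $P,\beta_3,\dots,\beta_g$, and set
$$\Omega=\Sym^2(P^+)\times\nu_3\times\dots\times\nu_g\subset X-V.$$
This set contains both $\Tb$ and $\T_{\beta'}$.

\subsection{Paths and $\SpinC$ structures}

It is convenient to label paths as well as intersection points. A path
$\gamma$ in $X-V$ from $\Ta$ to $\Tb$ gives $g$ arcs in $\Sigma-\{w,z\}$.
Prolonging them along gradient lines, we get a one-chain in the knot
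exterior which joins the index one critical points to the index two critical
points. Cancelling the zeros of the gradient along this chain gives a
relative $\SpinC$ structure on the exterior (see~\cite{Turaev}
and~\cite[Section~3]{Links}). We extend it over the surgery solid torus by a
fixed model, to obtain $\rels(\gamma)\in\SpinC(Y_0(K))$. For a constant path
$\x$ in a marked diagram this is the label of~\cite[Section~2.3]{Knots},
since the nearby generator used there has the same trajectories as $\x$ in
the exterior, and is in standard position in the solid torus.

The homology classes of such paths form an affine space over
$$H_1(X-V)/\big(H_1(\Ta)+H_1(\Tb)\big)=H_1(Y-K)=H_1(Y_0(K)),$$
and $\rels$ is an affine isomorphism from this space to $\SpinC(Y_0(K))$.
Forgetting $z$, one identifies the components of the space of paths from
$\Ta$ to $\Tb$ in $X$ with $\SpinC(Y)$. We denote the component belonging
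to $\spinc$ by $\mathfrak p_\spinc$.

\begin{lemma}
\label{lemma:Labels}
Labels are preserved when paths are carried along an isotopy of the curves,
or along an isotopy from $\Tb$ to $\T_{\beta'}$ inside $\Omega$. If a
stabilization creates the intersection point $c$, then
$\rels(\x+c)=\rels(\x)$.
\end{lemma}

\begin{proof}
In the first case, the gradient and the chain vary continuously. In the
second, thicken the ball cut from the $\beta$-handlebody by the disks
bounding $\beta_1,\beta_1',\beta_2$, and thicken the disks bounding
$\beta_3,\dots,\beta_g$. This gives disjoint balls in $Y-K$, containing $P^+$
and the $\nu_k$, outside which neither the gradient nor the chain changes. In
the third case, both change only in the ball containing the new critical
points. A relative $\SpinC$ structure is determined by its restriction to the
complement of finitely many disjoint balls.
\end{proof}

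\subsection{Symplectic forms}

For a function $h$ on part of $\Sigma$, write
$\widehat h(D)=\sum h(x_i)$. An area form $\eta$ on $\Sigma$ gives a closed
$(1,1)$-current $\widehat\eta=\int_\Sigma[V_p]\,\eta(p)$ on $X$. It has the
continuous local potentials $\widehat h$, where $dd^ch=\eta$. Away from the
diagonal it is the product form, for which the Heegaard tori are Lagrangian.
Also $\widehat\eta\geq2\kappa$ for some positive Hermitian form $\kappa$, as
one sees by pulling back to $\Sigma^g$.

A {\em smoothing} of $\eta$ is a K\"ahler form
$\omega=\widehat\eta+dd^cf$, where $f$ is continuous and is supported in a
neighborhood $N$ of the diagonal. We always take $N$ disjoint from the
Heegaard tori in use. By Stokes' theorem, the $\omega$-area of a two-chain
with boundary on these tori is then $\int n_p\,\eta(p)$, the area of its
domain.

We write $\rmax$ for a regularized maximum. It equals $\max$ when its two
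arguments differ by more than a prescribed small amount, it commutes with
adding the same function to both arguments, and it preserves smooth, strictly
plurisubharmonic functions.

\begin{lemma}[compare {\cite[Section~7]{Perutz}}]
\label{lemma:Smoothing}
Smoothings exist with $N$ and $\sup|f|$ arbitrarily small.
\end{lemma}

\begin{proof}
Richberg's theorem (\cite{Richberg}, \cite[Section~2]{Demailly}) states that
a closed $(1,1)$-current $\geq2\kappa$ with continuous potentials can be made
smooth and $\geq\kappa$ by adding $dd^cf_1$, with $f_1$ continuous and
arbitrarily small. In our case, $f_1$ is smooth off the diagonal. Take a
smooth $\chi\colon X\to[-1,1]$ which is $1$ near the diagonal and $-1$ outside
a compact subset of $N$. Choose $\epsilon>0$ with
$\kappa+\epsilon\,dd^c\chi>0$, and then $f_1$ with $|f_1|<\epsilon/4$. Now put
$f=\rmax(0,f_1+\epsilon\chi)$.
\end{proof}

\section{Floer complexes of monotone pairs}
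\label{sec:Floer}

\subsection{Definition of the complex}

\begin{defn}
A {\em configuration} consists of a closed symplectic manifold $(M,\omega)$
with a tame almost-complex structure $J_0$; transverse, closed, connected
$J_0$-complex hypersurfaces $V_w$ and $V_z$, with union $V$; Lagrangian tori
$L_0,L_1\subset M-V$ with Pin structures; and a component $\mathfrak p$ of the
space of paths from $L_0$ to $L_1$. We require that area and Maslov index
satisfy
\begin{equation}
\label{eq:Monotone}
\omega(\ell)=\tfrac12\,\mu(\ell)\qquad\text{for every loop $\ell$ in $\mathfrak p$.}
\end{equation}
\end{defn}

By~\eqref{eq:Monotone}, strips with the same ends and the same index have the
same area. Disks and spheres can be attached to a constant loop, so they
satisfy~\eqref{eq:Monotone} too. As the tori are orientable, every
non-constant pseudo-holomorphic bubble therefore has index at least two.

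Call an almost-complex structure {\em allowed} if it is tame and preserves
$TV_w$ and $TV_z$. S\'evennec's Cayley transform writes each tame $J$ uniquely
as $(1-S)J_0(1-S)^{-1}$, with $S$ anticommuting with $J_0$. The allowed
structures form a convex set in the parameter $S$. Indeed, the taming
inequality $\omega(v-Sv,J_0(v+Sv))>0$ is concave in $S$, and $J$ preserves a
$J_0$-complex subspace exactly when $S$ does.

Suppose that $L_0$ and $L_1$ are transverse. A path $J_s$ of allowed
structures is {\em regular} if all its strips of index at most one are cut out
transversally. We use the following standard
facts~\cite{Floer,FHS,Oh,Seidel}. Regular paths are dense, since we may
perturb freely away from $V$. Strips of bounded area, for a convergent
sequence of paths, subconverge to a broken strip with disk and sphere bubbles.
Rigid, regular trajectories which are broken once are ends of one-dimensional
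moduli spaces, compatibly with the orientations given by the Pin structures.
The same statements hold for continuation equations and their one-parameter
families.

Let $C$ be the free $\Z[U_w,U_z]$-module on the points of $L_0\cap L_1$ which
lie in $\mathfrak p$. Let $\partial$ count the index one strips modulo
translation, with weight $U_w^{n_w}U_z^{n_z}$. The count is finite, and the
exponents are non-negative by positivity of intersections. A strip from $\x$
to $\y$ gives a relation
\begin{equation}
\label{eq:Labels}
[\x]-[\y]=n_w\,m_w+n_z\,m_z
\end{equation}
between homology classes of paths in $M-V$, where $m_w$ and $m_z$ are suitably
oriented circles linking $V_w$ and $V_z$. So $\partial$ preserves labels, if
we give $U_w^aU_z^b\,\x$ the label $[\x]+a\,m_w+b\,m_z$.

An {\em equivalence} will mean a $\Z[U_w,U_z]$-linear chain homotopy
equivalence in which the maps and the homotopies preserve labels. This notion
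makes sense, and is transitive, for modules with an arbitrary endomorphism
$\partial$. Thus we need not check $\partial^2=0$ for the auxiliary
configurations which occur in the proof.

\subsection{Continuation}

\begin{prop}
\label{prop:Continuation}
Up to equivalence, $C$ is independent of $J_s$ and is unchanged by Hamiltonian
isotopies of $L_1$ supported in $M-V$. In particular, it is defined for
non-transverse pairs. Moreover, its equivalence class is constant along any
smooth path of configurations in which $M$, $V_w$ and $V_z$ are fixed, with
Pin structures and labels carried along the path.
\end{prop}

\begin{proof}
The first assertion is proved by Floer's continuation argument, using allowed
structures and Hamiltonians which vanish near $V$. Convexity supplies the
required interpolations. We weight solutions by $U_w^{n_w}U_z^{n_z}$. As
before, the exponents are non-negative, labels are preserved
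by~\eqref{eq:Labels}, and energy is bounded by~\eqref{eq:Monotone}. The chain
maps involve solutions of index at most one, and the principal component of
any limit of these has index at least zero. The homotopies involve solutions
of index at most zero, and the principal component of any limit has index at
least $-1$. Neither case leaves room for a bubble, so the usual argument
applies.

For a path of configurations with parameter $\tau$, it suffices to work near a
given $\tau_0$. After applying the Hamiltonian flow of a fixed function to
$L_1$, we may assume that the tori are transverse at $\tau_0$. They are then
transverse nearby, so after an isotopy of $M$ supported in $M-V$, we may assume
that neither torus moves. Taming is an open condition, so a regular path $J_s$
for $\tau_0$ is also one for nearby $\tau$. With this choice the complexes are
equal.
\end{proof}

\section{Isotopies and admissibility}
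\label{sec:Isotopies}

Let $\HD$ be any diagram for $(Y,K)$, not necessarily admissible or
transverse. A {\em periodic chain} is a two-chain $Q$ in $\Sigma$ whose
boundary is a combination of the $\alphas$ and $\betas$. The periodic chains,
modulo $[\Sigma]$, form $H_2(Y)$. Taking the $\alpha$-part $\partial_\alpha Q$
of the boundary identifies this group with the direct summand
$H_1(\Ta)\cap H_1(\Tb)$ of $H_1(\Sigma)$. The domain of a loop in
$\mathfrak p_\spinc$ is a periodic chain $Q$, and every class in $H_2(Y)$
arises in this way. The Maslov index of the loop is
$$\mu(Q)=\langle c_1(\spinc),[Q]\rangle+2n_w(Q).$$
This formula is~\cite[Theorem~4.9]{HolDisk}. It is stated there for loops
based at an intersection point, and an isotopy of the curves reduces the
general case to that one.

Let $\eta$ be an area form of total area one. The {\em defect}
$\delta(Q)=\eta(Q)-\frac12\mu(Q)$ vanishes on $[\Sigma]$, so it lies in
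$\Hom(H_2(Y),\R)$. We call $(\HD,\eta)$ {\em monotone} if $\delta=0$. In this
case, any smoothing of $\eta$ makes $(X,\Ta,\Tb,\mathfrak p_\spinc)$ a
configuration. We give the tori their translation-invariant Pin structures.

Defects are easy to correct. Choose a linear map $\delta\mapsto\xi_\delta$ from
$\Hom(H_2(Y),\R)$ to closed one-forms on $\Sigma$ vanishing near $w$ and $z$,
so that $\int_{\partial_\alpha Q}\xi_\delta=\delta(Q)$. Under the time-one flow
of the vector field $\eta$-dual to $\xi_\delta$, a closed curve $a$ sweeps out
area $\int_a\xi_\delta$. Flowing in the appropriate direction, we obtain curves
$\alphas[\delta]$ for which
\begin{equation}
\label{eq:Correction}
\text{the area of each periodic chain $Q$ has dropped by $\delta(Q)$.}
\end{equation}
These curves depend smoothly on $(\alphas,\eta,\delta)$, and
$\alphas[0]=\alphas$. In particular, every diagram is isotopic to a monotone
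one, and a small Hamiltonian isotopy of the curves then makes it transverse.

\begin{prop}
\label{prop:Isotopy}
All monotone diagrams isotopic to $\HD$ give equivalent complexes, for all
choices of $\eta$, $\mathfrak j$ and smoothing.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:Continuation} three times, with
Lemma~\ref{lemma:Labels} keeping track of labels. First, any two forms which
tame $J_0$ and make the same tori a configuration are joined by a segment of
such forms. This deals with the smoothing.

Next, fix $\mathfrak j$. Join two monotone diagrams by an isotopy
$(\alphas_\tau,\betas_\tau)$, and join their area forms linearly. The defect
$\delta_\tau$ vanishes at both ends, so
$(\alphas_\tau[\delta_\tau],\betas_\tau)$ is a path of monotone diagrams with
the same ends. Choose $N$ disjoint from all the tori in this path, smooth the
two area forms in $N$, and join the smoothings linearly. This is a path of
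configurations.

Finally, fix transverse curves and let $\mathfrak j_\tau$ vary. The symmetric
products form a smooth fiber bundle. Near a given $\tau_0$, trivialize it so as
to preserve $V_w$, $V_z$ and the tori. A smoothing chosen at $\tau_0$ tames the
nearby complex structures, and so gives a path of configurations. By the first
step, at each nearby $\tau$ it may be replaced by a smoothing for
$\mathfrak j_\tau$.
\end{proof}

We denote this equivalence class by $C(\HD)$. It recovers the complex of the
introduction as follows.

\begin{lemma}
\label{lemma:Admissible}
If $\HD$ is strongly $\spinc$-admissible, then any path $J_s$ used to define
$\CFKinf$ is a regular, allowed path for some smoothing of an area form which
makes $\HD$ monotone.
\end{lemma}

\begin{proof}
Strong admissibility means that a non-zero periodic chain $Q'$ with
$n_w(Q')=0$ and $\langle c_1(\spinc),[Q']\rangle=2n\geq0$ has some multiplicity
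greater than $n$. Suppose that $Q\geq0$ and $\mu(Q)=0$. Applying the condition
to $Q'=n_w(Q)[\Sigma]-Q$ shows that $Q'=0$, and hence $Q=0$. Thus the rational
subspace $\ker\mu$ meets the cone of non-negative chains only at zero. By
Stiemke's lemma (a form of Farkas' lemma), there are positive weights on the
regions for which $\ker\mu$ has weight zero. Scale them to have sum one. Then
the weight of each periodic chain $Q$ is $\frac12\mu(Q)$.

The path $J_s$ is nearly-symmetric~\cite[Section~3.1]{HolDisk}. That is, it
equals $J_0$ near the diagonal and near the hypersurfaces $V_p$, for a finite
set of points $p$ which contains $w$ and $z$ and meets every region; elsewhere
it is tamed by $\widehat\eta_0$ for some area form $\eta_0$. Realize the
weights as the areas of the regions for a form $\eta$ which is a small multiple
of $\eta_0$ plus non-negative bump forms very near the points $p$. Smooth it
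very near the diagonal. The result is a positive multiple of $\widehat\eta_0$
wherever $J_s\neq J_0$, so it tames $J_s$. Regularity is part of the definition
of $\CFKinf$.
\end{proof}

In $X$ we have $m_z=-m_w=m$. Writing $[\x,i,j]=U_w^{-i}U_z^{-j}\x$ and
$U=U_wU_z$, we see that $\CFKinf(Y,K,\relt)$ is the summand of
$C[U_w^{-1},U_z^{-1}]$ with label $\relt$. An equivalence involves only
non-negative powers of $U_w$ and $U_z$, so it induces a filtered chain homotopy
equivalence of these summands. It remains to show that $C(\HD)$ is unchanged by
handleslides and stabilizations.

\section{Handleslides}
\label{sec:Slides}

\begin{prop}
\label{prop:Slide}
If $\HD$ and $\HD'$ differ by a handleslide, then $C(\HD)=C(\HD')$.
\end{prop}

The two sets of curves play symmetric roles, so we treat a slide among the
$\betas$. We first join $\Tb$ to $\T_{\beta'}$ by an explicit family of tori,
and then make the family Lagrangian.

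\subsection{Harmonic measures on a pair of pants}

Consider the genus two curve $y^2=-\prod_{k=1}^6(x-k)$. Its three real circles
$b_0,b_1,b_2$ cut it into two pairs of pants, and $x$ is injective on the
interior of each. Choose $\mathfrak j$ so that $P^+$ is a thin neighborhood of
one of them, with $(b_0,b_1,b_2)=(\beta_1',\beta_1,\beta_2)$.

Let $u_k$ be the harmonic function on $P$ which is $1$ on $b_k$ and $0$ on the
other two circles. Thus $u_0+u_1+u_2=1$, and $0<u_k<1$ in the interior. For
real $a$ and $b$, the differential $(a+bx)\,dx/y$ is real along $\partial P$.
The imaginary part of its integral is therefore a single-valued harmonic
function on $P^+$, constant on each $b_k$. By counting dimensions, these
functions and the constants span the same space as the $u_k$. It follows that
the $u_k$ extend to $P^+$, and that $\partial u_1,\partial u_2$ are a basis for
the holomorphic differentials. By Schwarz reflection, just outside $b_k$ we
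have $u_k>1$, while the other two functions are negative.

\begin{lemma}
\label{lemma:Tori}
The sets
$$T_\tau=\{D\in\Sym^2(P)\ :\
(\widehat u_0,\widehat u_1,\widehat u_2)(D)=(\tau,1-\tau,1)\},
\qquad 0\leq\tau\leq1,$$
form a smooth isotopy from $\beta_1\times\beta_2$ to $\beta_1'\times\beta_2$.
The forms $\partial\widehat u_1$ and $\partial\widehat u_2$ are linearly
independent at every point of every $T_\tau$.
\end{lemma}

\begin{proof}
The two forms are dependent at $D$ exactly when a non-zero holomorphic
differential vanishes on $D$, that is, when $D$ is a fiber of $x$. A fiber
which lies in $P$ has both its points on one circle $b_k$, so that
$\widehat u_k(D)=2$. This does not happen on $T_\tau$. In particular,
$(\widehat u_1,\widehat u_2)$ is a submersion on $\Sym^2(P^+)$ near the compact
set $\bigcup T_\tau$.

The boundary values show that $T_0=b_1\times b_2$ and $T_1=b_0\times b_2$.
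Suppose that $0<\tau<1$ and $D\in T_\tau$. No point of $D$ lies on
$b_0\cup b_1$, since $\widehat u_0,\widehat u_1<1$. No point lies on $b_2$,
since the other would then have $u_2=0$ and lie on $b_0\cup b_1$. Thus $T_\tau$
is in the interior of $\Sym^2(P)$.

Now let $x_1+x_2\in\Sym^2(P^+)$ be close to $T_0$, with $\widehat u_2=1$. If
one of the two points lies outside $P$, then the equation
$u_2(x_1)+u_2(x_2)=1$ forces the other to lie outside too, and so
$\widehat u_0<0$. The same argument applies near $T_1$, with $\widehat u_1$ in
place of $\widehat u_0$. Hence $\bigcup T_\tau$ is open in the full preimage in
$\Sym^2(P^+)$ of the segment $\{(\tau,1-\tau,1)\}$. It is therefore a compact
manifold submersing onto the segment, and so it is a fiber bundle.
\end{proof}

Choose $\mathfrak j$ on each $\nu_k$ so that $\beta_k$ is the unit circle for a
holomorphic coordinate $x_k$. Put
$$\T_\tau=T_\tau\times\beta_3\times\dots\times\beta_g,\qquad
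\rho=\widehat u_1^{\,2}+\widehat u_2^{\,2}+\sum_{k\geq3}(\log|x_k|)^2,$$
and let $\mathcal T=\bigcup\T_\tau$. The function $\rho$ on $\Omega$ is a sum
of squares of pluriharmonic functions which are constant on each $\T_\tau$. So
$\rho$ is plurisubharmonic, and $d^c\rho$ restricts to a closed form on each
$\T_\tau$. By Lemma~\ref{lemma:Tori}, $\rho$ is strictly plurisubharmonic near
$\mathcal T$.

\subsection{The Lagrangian isotopy}

\begin{lemma}
\label{lemma:Lagrangian}
There is an area form $\eta$ of total area one with the following property. For
every smoothing with $N$ and $\sup|f|$ sufficiently small, there is a piecewise
smooth Lagrangian isotopy $\Lambda_\tau\subset\Omega$ from $\Tb$ to
$\T_{\beta'}$, which preserves the translation-invariant Pin structures, and
whose flux up to each time is independent of the smoothing.
\end{lemma}

\begin{proof}
Choose a smooth, strictly subharmonic function $h\geq0$ on
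$P^+\cup\nu_3\cup\dots\cup\nu_g$ which is at most $1$ on
$P\cup\beta_3\cup\dots\cup\beta_g$ and at least $g+6$ on the boundary. For
example, start with a small strictly subharmonic function, and add a steep
convex function of the harmonic coordinate in each collar. Extend $dd^ch$ to an
area form $\eta$ on $\Sigma$. We can rescale it to have area one at the end.

Take a smoothing with $|f|\leq1$. On $\Omega$ we have $\omega=dd^c\varphi$,
where $\varphi=\widehat h+f$ satisfies $\varphi\leq g+1$ on $\mathcal T$ and
$\varphi\geq g+5$ on $\partial\Omega$. Fix $\epsilon>0$, independent of $f$,
with $\epsilon\rho\leq\frac12$. Let $\chi$ be a cutoff function which is $0$
near $\mathcal T$, and $1$ outside a compact set on which $\rho$ is strictly
plurisubharmonic. For small $\epsilon'>0$, the function
$\epsilon\rho+\epsilon'\chi\varphi$ is strictly plurisubharmonic on all of
$\Omega$, and has absolute value at most $1$. Therefore
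$$\varphi'=\rmax\,(\varphi,\ g+3+\epsilon\rho+\epsilon'\chi\varphi)$$
is strictly plurisubharmonic, equals $\varphi$ near $\partial\Omega$, and
equals $g+3+\epsilon\rho$ near $\mathcal T$.

Let $\lambda_s=(1-s)\,d^c\varphi+s\,d^c\varphi'$. The forms $d\lambda_s$ are
K\"ahler. The tori $\T_0=\Tb$ and $\T_1=\T_{\beta'}$ are Lagrangian for all of
them, and every $\T_\tau$ is Lagrangian for $d\lambda_1$. Moser's argument
gives an isotopy $\Psi_s$, supported in the interior of $\Omega$, such that
$\Psi_s^*\lambda_s-\lambda_0$ is exact. Define $\Lambda$ by concatenating the
three $\omega$-Lagrangian isotopies
$$\Psi_s^{-1}(\T_0),\qquad\Psi_1^{-1}(\T_s),\qquad\Psi_{1-s}^{-1}(\T_1)
\qquad(0\leq s\leq1).$$

The flux is the change in the cohomology class of $\lambda_0$ on the moving
torus. In the three stages, this class is that of $\lambda_s|_{\T_0}$,
$\lambda_1|_{\T_s}$ and $\lambda_{1-s}|_{\T_1}$. These forms do not involve
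$f$, because $\lambda_0=d^c\widehat h$ near $\T_0\cup\T_1$ and
$\lambda_1=\epsilon\,d^c\rho$ near $\mathcal T$.

Finally, $\Lambda$ induces the same identification of $\T_0$ with $\T_1$ as the
family $\T_\tau$ does. This is a diffeomorphism of two-tori, times the identity
on the other factors. It is isotopic to a linear map, and so it preserves the
translation-invariant Pin structure.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Slide}]
Use the above $\mathfrak j$ and $\eta$. Carry the loops in $\mathfrak p_\spinc$
along the path of pairs $(\Ta,\Lambda_\tau)$. Their indices stay constant,
while their areas change by the flux. Hence $\omega-\frac12\mu$ is given by a
path $\delta_\tau\in\Hom(H_2(Y),\R)$ which does not depend on the smoothing. By
Lemma~\ref{lemma:Labels}, this path runs from the defect of $\HD$ to that of
$\HD'$.

We may therefore choose the smoothing last, with $N$ disjoint from all the tori
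$\T_{\alpha[\delta_\tau]}$. By~\eqref{eq:Correction}, the pairs
$(\T_{\alpha[\delta_\tau]},\Lambda_\tau)$ form a path of configurations. Its
ends come from monotone diagrams isotopic to $\HD$ and $\HD'$. Now apply
Proposition~\ref{prop:Continuation} and Lemma~\ref{lemma:Labels}.
\end{proof}

\section{Stabilizations}
\label{sec:Stab}

\begin{prop}
\label{prop:Stab}
If $\HD'$ is a stabilization of $\HD$, then $C(\HD)=C(\HD')$.
\end{prop}

Let $p\in\Sigma$ be the point at which we stabilize. The forms $\xi_\delta$ can
be chosen to vanish near $p$, so we may assume that $(\HD,\eta)$ is monotone
and transverse. Let $E=\C/(\Z+i\Z)$. Let $\alpha_0$ and $\beta_0$ be the images
of the real and imaginary axes, meeting at $c=0$, and let $q=(1+i)/2$. Choose
small coordinate disks $\{|x|\leq1\}$ about $p$ and $\{|y|\leq1\}$ about $q$,
with complements $\Sigma^\circ$ and $E^\circ$. The curves
$$\Sigma_t=\Sigma^\circ\cup\{xy=t,\ |x|\leq1,\ |y|\leq1\}\cup E^\circ$$
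form a holomorphic family over a small disk $\Delta$. The central fiber
$\Sigma_0$ is $\Sigma\cup E$, with $p$ joined to $q$. For $t>0$, the surface
$\Sigma_t$ carries the diagram $\HD'$, and we write
$X_t=\Sym^{g+1}(\Sigma_t)$.

Since the node separates $\Sigma_0$, the Jacobians do not degenerate. We need
the following classical form of this fact (see~\cite[Chapter~III]{Fay}
and~\cite{EH}). The tori $\mathcal P_t=\Pic^{g+1}(\Sigma_t)$ extend to a
holomorphic family of compact complex tori $\mathcal P\to\Delta$, with
$$\mathcal P_0=\Pic^g(\Sigma)\times\Pic^1(E)=\Pic^g(\Sigma)\times E,$$
and there is a universal line bundle locally over $\mathcal P$. (Both come from
the exponential sequence, since $H^1(\Sigma_t;\Z)$ is constant.) There is also
a basis $\zeta_0,\dots,\zeta_g$ of holomorphic differentials on $\Sigma_t$,
varying holomorphically with $t\in\Delta$. At $t=0$, the form $\zeta_0$ is zero
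on $\Sigma$ and is the standard form on $E$, while the others are zero on $E$.
Once a section is chosen as origin, the integrals of this basis give a
fiberwise covering map $\C^{g+1}\times\Delta\to\mathcal P$.

\subsection{A product region}

Write $Z=\Pic^g(\Sigma)\times(\alpha_0\cup\beta_0)\subset\mathcal P_0$.

\begin{lemma}
\label{lemma:Product}
For small $t>0$ there are open embeddings
$\Phi_t\colon X\times E^\circ\to X_t$ with the following properties.
\begin{enumerate}
\item $\Phi_t(D,e)=D+e$ near $(\Ta\times\alpha_0)\cup(\Tb\times\beta_0)$.
\item $\Phi_t^{-1}(V_w)=V_w\times E^\circ$ and
$\Phi_t^{-1}(V_z)=V_z\times E^\circ$.
\item As $t\to0$, the pull-back of the complex structure of $X_t$ converges in
$C^\infty$ to the product structure.
\item For each neighborhood $E'\subset E^\circ$ of $\alpha_0\cup\beta_0$, there
is a neighborhood of $Z$ in $\mathcal P$ such that every divisor in $X_t$ whose
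class lies in it belongs to $\Phi_t(X\times E')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=p_1+\dots+p_g$, for distinct points $p_k\in\Sigma^\circ-\{w,z\}$.
Consider a line bundle $L=(L_1,\mathcal O(e))\in\mathcal P_0$ with $e\neq q$.
Restriction to $\Sigma$ gives an exact sequence
$$0\longrightarrow\mathcal O_E(e-q)\longrightarrow L(G)
\longrightarrow L_1(G)\longrightarrow0.$$
The first term is a non-trivial line bundle of degree zero on an elliptic
curve, so it has no cohomology. The last has degree $2g$, so it has no $H^1$.
Therefore
$$H^0(\Sigma_0,L(G))=H^0(\Sigma,L_1(G)),\qquad H^1(\Sigma_0,L(G))=0.$$
By Grauert's base change theorem, the spaces $H^0(\Sigma_t,L(G))$ form a
holomorphic vector bundle near $L$ in $\mathcal P$. Their projectivizations form
a projective bundle $\mathcal Y$ over a neighborhood $\mathcal W$ of
$\Pic^g(\Sigma)\times(E-q)$. In particular, $\mathcal Y\to\Delta$ is a
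submersion. Recall that a symmetric product is the space of line bundles
equipped with a non-zero section up to scale~\cite[Chapter~IV]{ACGH}. So the
central fiber of $\mathcal Y$ is $\Sym^{2g}(\Sigma)\times(E-q)$, and the other
fibers are open subsets of $\Sym^{2g+1}(\Sigma_t)$.

Each of the points $p_1,\dots,p_g,w,z$ defines a hypersurface in $\mathcal Y$,
where the section vanishes at that point. In the central fiber these
hypersurfaces are smooth and meet transversally, because the points are
distinct. Let $\mathcal X$ be the intersection of the first $g$ of them. It is
proper over $\mathcal W$. After shrinking $\mathcal W$, it is a manifold
submersing onto $\Delta$, and the hypersurfaces of $w$ and $z$ are smooth and
transverse in every fiber. Subtracting $G$, we identify its central fiber with
$X\times(E-q)$, and its fiber over $t\neq0$ with the set of divisors in $X_t$
whose class lies in $\mathcal W$.

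The map $(D,e,t)\mapsto D+e$ trivializes $\mathcal X$ near the two tori in the
central fiber. Use a partition of unity to lift $\partial/\partial t$, for real
$t$, to a vector field on $\mathcal X$ which agrees with this trivialization
near the tori and is tangent to the hypersurfaces of $w$ and $z$. Since
$X\times E^\circ$ is relatively compact in the central fiber, its time-$t$ flow
$\Phi_t$ is defined there for small $t$. Properties (1)--(3) are immediate. The
flow sweeps $X\times E'$ through a neighborhood, over the real axis, of the
preimage of $Z$. So (4) follows from properness.
\end{proof}

\begin{remark}
{\rm If $D$ contains $p$, then the section of $L$ corresponding to $(D,e)$
vanishes identically on $E$. Seen in terms of divisors, this is where a sphere
bubbles off in the proof of~\cite{HolDisk}. In $\mathcal X$ it is an ordinary
point.}
\end{remark}

\subsection{The maximum principle}

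\begin{lemma}
\label{lemma:Confine}
Fix an integer $d$ and a neighborhood $E'\subset E^\circ$ of
$\alpha_0\cup\beta_0$. For all sufficiently small $t>0$, the set
$\Phi_t(X\times E')$ contains every $J_0$-holomorphic broken strip for $\HD'$,
including its bubbles, whose domain has multiplicities at most $d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:Product}(4), it suffices to show that the Abel--Jacobi map
$X_t\to\mathcal P_t$ carries the whole curve close to $Z$. Spheres are mapped
to points, and the curve is connected, so we need only consider a component $u$
which is a strip or a disk. By positivity of intersections, the domain of $u$
also has multiplicities at most $d$.

Near a boundary point, $u$ splits into $g+1$ holomorphic maps to $\Sigma_t$.
Thus each side of $u$ gives one path on each of the corresponding attaching
circles. Let $a$ be a regular value of such a path which lies on no other
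attaching circle. At each passage through $a$, a small half-disk is mapped
diffeomorphically to one side of the circle. By positivity of intersections,
the number of passages is at most the sum of the multiplicities on the two
sides, which is at most $2d$. Hence every subpath winds at most $2d+1$ times
around its circle.

Lift the Abel--Jacobi image of $u$ to a holomorphic map $F=(F_0,\dots,F_g)$
into $\C^{g+1}$, continuous on the closed disk. If $u$ is a strip, take its
initial point as origin. If $u$ is a disk, take any intersection point as
origin, and join it to the boundary of $u$ by a path in the torus which winds
at most once around each circle. On the boundary, $F_k$ is then a sum of $g+1$
integrals of $\zeta_k$ along attaching circles, each with winding at most
$2d+2$.

As $t\to0$, the $\zeta_k$ converge uniformly on the attaching circles. The
limit of $\zeta_0$ is real on $\alpha_0$, imaginary on $\beta_0$, and zero on
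all the others. So on the boundary we have
$$|F|\leq R\qquad\text{and}\qquad|\mathrm{Im}\,(F_0^2)|\leq\epsilon(t),$$
where $R$ is independent of $u$ and $t$, and $\epsilon(t)\to0$ independently of
$u$. By the maximum principle, both inequalities hold everywhere. At $t=0$, the
compact set $\{|F|\leq R,\ \mathrm{Im}\,(F_0^2)=0\}$ projects into $Z$, since
$F_0$ lies on the real or the imaginary axis and the $E$-coordinate of the
origin is $c$. There are finitely many choices of origin, so the lemma follows
by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Stab}]
The space of paths from $\alpha_0$ to $\beta_0$ in $E$ is contractible. Hence
$X\times E$, with a product form, the hypersurfaces $V_w\times E$ and
$V_z\times E$, and the tori $\Ta\times\alpha_0$ and $\Tb\times\beta_0$, is a
configuration. For a split almost-complex structure, every strip projects to
the constant strip at $c$, whose linearized operator is invertible. So the
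complex of this configuration is $C(\HD)$.

Choose an open neighborhood $E'$ of $\alpha_0\cup\beta_0$ whose closure lies in
$E^\circ$. For the product complex structure, broken strips and their bubbles
lie in $X\times\{c\}$. By Gromov compactness, this structure has a
$C^\infty$-neighborhood $\mathcal U$ of paths for which all strips of index at
most one lie in $X\times E'$.

Give $\Sigma_t$ an area form of total area one which agrees with $\eta$ on
$\Sigma^\circ$. The regions and the periodic chains of $\HD'$ correspond to
those of $\HD$, and have the same areas. So $\HD'$ is monotone, and the area of
a strip of index at most one is bounded independently of $t$. Since the areas
of the regions do not depend on $t$, there is one integer $d$ which bounds the
multiplicities of all non-negative domains satisfying this area bound.

Fix a cutoff function on $E$, supported in $E^\circ$ and equal to one on $E'$.
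Given an allowed path $J$ on $X_t$, multiply the Cayley parameter $S$ of
$\Phi_t^*J$, relative to the product structure, by this function. By
Lemma~\ref{lemma:Product}(2) and (3), if $t$ is small and $J$ is close enough
to $J_0$, this defines an allowed path $\widetilde J\in\mathcal U$ on
$X\times E$, which agrees with $\Phi_t^*J$ on $X\times E'$.

Now fix such a $t$, small enough for Lemma~\ref{lemma:Confine} to apply. By
that lemma and Gromov compactness in $X_t$, for every $J$ close enough to $J_0$
all strips of index at most one lie in $\Phi_t(X\times E')$. Choose a regular
$J$ this close. Then $\Phi_t$ identifies the $\widetilde J$-strips and the
$J$-strips of index at most one, together with their linearized operators. In
particular, $\widetilde J$ is regular. By Lemma~\ref{lemma:Product}(1) and (2),
the identification preserves the Pin structures, and hence the signs, as well
as $n_w$ and $n_z$. By Lemma~\ref{lemma:Labels}, it preserves labels. Thus the
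complex of $(X_t,J)$ is isomorphic to that of $(X\times E,\widetilde J)$, which
represents $C(\HD)$ by Proposition~\ref{prop:Continuation}.
\end{proof}

\section{Proof of topological invariance}
\label{sec:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Join two strongly $\spinc$-admissible diagrams for $(Y,K)$ by any sequence of
Heegaard moves. The intermediate diagrams need not be admissible. By
Propositions~\ref{prop:Isotopy}, \ref{prop:Slide} and~\ref{prop:Stab}, the class
$C(\HD)$ is constant along the sequence. By Lemma~\ref{lemma:Admissible} and
the paragraph after it, the complexes $\CFKinf(Y,K,\relt)$ at the two ends are
filtered chain homotopy equivalent over $\Z[U]$. This proves the theorem for
the coherent orientation system determined by the translation-invariant Pin
structures~\cite{AM}.

Every other coherent system is equivalent to the twist of this one by a unique
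homomorphism $\sigma\colon H_2(Y)\to\{\pm1\}$, and we match the systems on
different diagrams by means of $\sigma$. More generally, let $\sigma$ take
values in the units of any commutative ring. Since $H_2(Y)$ is a direct summand
of $H_1(\Ta)$, we can extend $\sigma$ to a local system on $\Ta$. Twisting by
$\sigma$ amounts to weighting each strip by parallel transport along its
$\alpha$-side. All of our identifications carry such a local system along with
the torus, and they respect the inclusion of $H_2(Y)$ in $H_1(\Ta)$. So the
same proof applies for every $\sigma$.

In particular, it applies with coefficients in $\Z[H_2(Y)]$. The preferred
orientation system of~\cite[Theorem~10.12]{HolDiskTwo} is singled out by
$HF^\infty$ with these coefficients, so it corresponds to the same $\sigma$ in
every diagram. Thus the theorem holds for that choice of signs as well.
\end{proof}

\end{document}
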